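\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\sfd}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lip}{Lip}

\title{Pyramids, Sectional Curvature and Non-abelian Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
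In a fixed dimension, manifolds with bounded sectional curvature collapse only along nilpotent directions. We show that this restriction disappears when the dimension may grow, as it does in Gromov's theory of pyramids.

Let a compact Lie group $K$ act isometrically on a closed manifold $Q$ with $a\le\sec\le b$, where $a\le0\le b$. We prove that $Q/K$ is a measured Gromov--Hausdorff limit of closed manifolds that satisfy the same two bounds up to an error tending to zero. In particular, the round spheres and all biquotients of compact Lie groups are limits of manifolds whose sectional curvature tends uniformly to zero.

We also treat one-sided bounds. Every limit pyramid is represented by a submetry quotient of an ultraproduct, so limits of Alexandrov spaces have geodesic Alexandrov models with the same lower bound. By contrast, $\mathrm{CAT}(0)$ spaces are dense among all pyramids. These results address a problem raised by Gigli, Suzuki and Vincini.
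\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

\paragraph{Pyramids.}
Gromov \cite[Chapter $3\frac12$]{Gro99} compactified the set of metric measure spaces (mm-spaces) by the space $\Pi$ of \emph{pyramids}; see also \cite{Shi16}. Every sequence of closed manifolds subconverges in $\Pi$, whatever the dimensions. Gigli, Suzuki and Vincini \cite{GSV26} proved that every pyramid is represented by an extended metric measure space (emm-space), so it makes sense to ask about the curvature of a limit. Among the problems they propose is the following.
\begin{equation}\tag{Q}
\text{How do bounds on sectional curvature behave under convergence of pyramids?}
\end{equation}
They mention both Alexandrov lower bounds and $\mathrm{CAT}(\kappa)$ upper bounds.

\paragraph{Collapse with bounded curvature.}
When the dimension is bounded, limits under two-sided bounds are rigid. A closed $n$-manifold with $|\sec|\cdot\diam^2\le\e(n)$ is an infranilmanifold \cite{Gro78,Ruh82}. More generally, a limit of $n$-manifolds with bounded curvature and diameter is locally the quotient of a ball by a local group with \emph{nilpotent} identity component \cite{Fuk88,CFG92,Pet02}. Conversely, the orbits of a torus acting locally freely can be collapsed with bounded curvature \cite{CG86}.

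The orbits of a non-abelian compact group can be shrunk while keeping a lower curvature bound, but the curvature then blows up along the orbits. This is the basic difference between collapse under a lower bound and collapse under a two-sided bound.

\subsection{Overview of the results}

Our main theorem shows that this difference is a feature of bounded dimension. After adding a nilmanifold of large dimension, the orbits of any compact group can be collapsed at an arbitrarily small cost in both curvature bounds.

The principle behind our answer to (Q) is that, without a dimension bound, limits behave like quotients. Orbit spaces are limits (Theorem~\ref{t:A}), and limit pyramids are quotients of ultraproducts (Theorem~\ref{t:C}). Lower curvature bounds pass to quotients and therefore survive. Upper bounds do not pass to quotients, and they are lost (Corollary~\ref{c:B} and Theorem~\ref{t:D}).

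\subsection{Main results}

Closed manifolds are connected and carry their normalised volume. An orbit space $Q/K$ carries the distance between orbits and the push-forward measure $\mm_{Q/K}$.

\paragraph{Non-abelian collapse.}
\begin{theorem}[Section~\ref{ss:collapse}]\label{t:A}
Let $Q$ be a closed Riemannian manifold with $a\le\sec_Q\le b$, where $a\le0\le b$, and let a compact Lie group $K$ act on $Q$ by isometries. For every $\e>0$ there are a closed Riemannian manifold $M$ and a surjection $p:M\to Q/K$ such that
\begin{itemize}
\item $a-\e\le\sec_M\le b+\e$;
\item $\sfd(p(x),p(y))\le\sfd_M(x,y)\le\sfd(p(x),p(y))+\e$ for all $x,y\in M$;
\item $(1-\e)\,\mm_{Q/K}\le p_\#\mm_M\le(1+\e)\,\mm_{Q/K}$.
\end{itemize}
If $K$ is connected, $M$ is diffeomorphic to the product of $Q$ with a nilmanifold.
\end{theorem}

The action need not be free, and $Q/K$ may have boundary or points of infinite curvature. As $\e\to0$, the manifolds $M$ converge to $Q/K$ in the measured Gromov--Hausdorff sense. Hence they also converge in the box distance, in the observable distance, and as pyramids.

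\paragraph{Limits of almost flat manifolds.}
We call a compact metric space an \emph{almost flat limit} if it is a Gromov--Hausdorff limit of closed manifolds $M_j$, of any dimensions, with $\max|\sec_{M_j}|\to0$. By a \emph{biquotient} we mean the orbit space $G/\!\!/K$ of a compact connected Lie group $G$ with a bi-invariant metric, under a closed subgroup $K\subset G\times G$ acting by $(k_1,k_2)\cdot x=k_1xk_2^{-1}$. We do not assume that this action is free.

\begin{corollary}[Section~\ref{ss:flat}]\label{c:B}
The following hold.
\begin{enumerate}
\item Every biquotient is an almost flat limit, with convergence in the measured sense. In particular this holds for all round spheres and all compact normal homogeneous spaces.
\item Every almost flat limit is the image of a Hilbert space under a submetry.
\end{enumerate}
\end{corollary}

So $|\sec|\to0$ gives no upper curvature bound in the limit. It does give more than nonnegative curvature. By the second statement and \cite{LPZ19}, a smooth almost flat limit satisfies the Ma--Trudinger--Wang condition, which fails on some positively curved surfaces \cite{Kim08}.

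\paragraph{Lower bounds.}
From here on, the measure of an mm-space need not have full support.

\begin{theorem}[Section~\ref{ss:lower}]\label{t:C}
Let $X_n$ be mm-spaces whose pyramids converge to $\cP$, and let $X_\omega$ be their ultraproduct. There is an emm-space $X$ with compact topology such that $\cP=\overline{\cP_X}^{\,\square}$ and $X$ is the image of $X_\omega$ under a submetry.

If the $X_n$ are Alexandrov spaces of curvature $\ge\kappa$, then every finite-distance component of $X$ is a geodesic Alexandrov space of curvature $\ge\kappa$.
\end{theorem}

Since $\Pi$ is compact, this is a compactness theorem for measured Alexandrov spaces with no bound on dimension or diameter.

\paragraph{Upper bounds.}
\begin{theorem}[Section~\ref{ss:upper}]\label{t:D}
Every pyramid is a limit of complete separable $\mathrm{CAT}(0)$ spaces with fully supported probability measures.
\end{theorem}

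Thus, for $\kappa\ge0$, the $\mathrm{CAT}(\kappa)$ condition imposes no restriction at all on limit pyramids.

\subsection{Further remarks}

\paragraph{The idea of the proof.}
Let $\g$ be the Lie algebra of a compact group $G$. The Lie algebra of paths $X:[0,1]\to\g$ with $X(0)=0$ and norm $(\int|X'|^2)^{1/2}$ is flat, although evaluation at $1$ maps it onto $\g$. This is the submersion from Hilbert space onto $G$ studied by Terng and Thorbergsson \cite{TT95}.

We need a substitute that is finite-dimensional and nilpotent, so that it has arbitrarily fine lattices. We replace paths by polynomials, measure them on a thin neighbourhood of $[0,1]$ in $\mathbb C$, and truncate them at a high order at $0$. Multiplication operators then become nilpotent but remain almost self-adjoint, and evaluation at $1$ remains almost multiplicative. That nilpotent operators can be close to self-adjoint ones of norm one is classical \cite{Kah73,Her74}.

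\paragraph{Related work.}
The closest earlier result to Corollary~\ref{c:B} that we know of is due to Zolotov \cite{Zol17}: finite subsets of biquotients embed almost isometrically in compact flat manifolds. That statement does not control the rest of the flat manifold or its volume, whereas we approximate the whole space with its measure. Lebedeva, Petrunin and Zolotov \cite{LPZ19} showed that biquotients satisfy all tree comparisons.

Shioya \cite[Chapter 9]{Shi16} proved that Alexandrov lower bounds are stable when the limit is an mm-space. Theorem~\ref{t:C} covers arbitrary limit pyramids and supplies a geodesic model. That model is a type space in the sense of continuous logic; compare \cite{BY08}.

The proof of Theorem~\ref{t:D} combines two known devices: Wasserstein distances obtained from high powers \cite{Goz09,Zol17}, and cones over graphs of large girth \cite{Kon12}.

\paragraph{What is not proved.}
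The two parts of Corollary~\ref{c:B} do not meet: we do not know whether every compact submetry image of a Hilbert space is an almost flat limit. The manifolds that we construct have infinite fundamental group, and we do not know whether simply connected ones would suffice. Theorem~\ref{t:D} makes no claim about $\mathrm{CAT}(\kappa)$ spaces with $\kappa<0$.

\section{Preliminaries}

\subsection{Pyramids and extended metric measure spaces}

An \emph{mm-space} is a complete separable metric space with a Borel probability measure. Following \cite{GSV26}, an \emph{emm-space} $(X,\tau,\sfd,\mm)$ consists of a Polish topology $\tau$, a Borel probability measure $\mm$, and a complete $\tau$-lower semicontinuous distance $\sfd$ with values in $[0,\infty]$ whose topology is finer than $\tau$.

We write $Y\prec X$ if some measure-preserving map $X\to Y$ is $1$-Lipschitz on a set of full measure. The set of mm-spaces $Y\prec X$ is denoted by $\cP_X$. Its closure $\overline{\cP_X}^{\,\square}$ in the box distance is the pyramid represented by $X$.

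For a pyramid $\cP$ and $N,R\in\N$, let $\cM(\cP;N,R)$ be the set of probability measures $\nu$ on $[-R,R]^N$ with $(\R^N,\ell_\infty,\nu)\in\cP$. This set is compact in the weak topology. If $X$ is an mm-space, then $\cM(\cP_X;N,R)$ consists of the laws of the $1$-Lipschitz maps $X\to[-R,R]^N$. We use three standard facts.
\begin{itemize}
\item[(F1)] $\cP_n\to\cP$ if and only if $\cM(\cP_n;N,R)\to\cM(\cP;N,R)$ for all $N,R$, in the Hausdorff distance induced by the Prokhorov distance \cite[Section 3]{OS15}.
\item[(F2)] Every mm-space $Y$ is a box limit of spaces $([-R,R]^N,\ell_\infty,\nu)\prec Y$. This is \cite[Theorem 4.47]{Shi16} followed by truncation.
\item[(F3)] Box convergence implies convergence in the observable distance, which implies convergence of pyramids. The space $\Pi$ is compact and metrisable, and finite mm-spaces are dense in it \cite{Shi16}.
\end{itemize}

A surjective $1$-Lipschitz map $\pi:Y\to X$ is a \emph{submetry} if, for all $y\in Y$ and $q\in X$, some $y'\in\pi^{-1}(q)$ satisfies $\sfd(y,y')=\sfd(\pi(y),q)$.

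\subsection{Curvature estimates independent of the dimension}

Norms of linear maps are always operator norms. This is essential, because the dimension will be very large.

\begin{lemma}\label{l:conn}
Let $H$ be a Lie group with Lie algebra $\h$ and a left-invariant metric. Let $c\ge1$ and $0<\theta\le1$. Suppose that a linear map $L:\h\to\operatorname{End}(\h)$ satisfies, for all unit vectors $U,V\in\h$,
\begin{gather*}
\|L_U\|\le c,\qquad \|L_U+L_U^*\|\le\theta,\\
|L_UV-L_VU-[U,V]|\le\theta,\qquad \|[L_U,L_V]-L_{[U,V]}\|\le\theta .
\end{gather*}
Then $|\sec_H|\le40c\theta$.
\end{lemma}

\begin{proof}
Write the Levi-Civita connection on left-invariant fields as $\nabla=L+E$, and put $e_{UVW}=\langle E_UV,W\rangle$. Since $\nabla$ is torsion-free and metric, for unit vectors we have
\[
|e_{UVW}-e_{VUW}|\le\theta,\qquad |e_{UVW}+e_{UWV}|\le\theta .
\]
The identity
\begin{align*}
2e_{UVW}={}&(e_{UVW}-e_{VUW})+(e_{VUW}+e_{VWU})-(e_{VWU}-e_{WVU})\\
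&-(e_{WVU}+e_{WUV})+(e_{WUV}-e_{UWV})+(e_{UWV}+e_{UVW})
\end{align*}
gives $\|E_U\|\le3\theta$. Also $|[U,V]|\le2c+\theta\le3c$. The curvature tensor is
\[
R(U,V)=\bigl([L_U,L_V]-L_{[U,V]}\bigr)+[L_U,E_V]+[E_U,L_V]+[E_U,E_V]-E_{[U,V]} .
\]
Its norm is at most $\theta+6c\theta+6c\theta+18\theta^2+9c\theta\le40c\theta$.
\end{proof}

We also use two classical formulas. For a Killing field $W$,
\begin{equation}\label{e:killing}
\operatorname{Hess}\bigl(\tfrac12|W|^2\bigr)(X,X)=|\nabla_XW|^2-\langle R(X,W)W,X\rangle .
\end{equation}
For a Riemannian submersion and orthonormal horizontal fields $X,Y$, O'Neill's formula \cite{ON66} states that
\begin{equation}\label{e:oneill}
\sec_{\rm base}(X,Y)=\sec_{\rm total}(X,Y)+\tfrac34\bigl|[X,Y]^{\rm vert}\bigr|^2 .
\end{equation}

\section{Almost flat principal bundles with long orbits}

The goal of this section is the following statement. When $G$ acts on a manifold $P$, we write $\xi_P$ for the vector field generated by $\xi\in\g$.

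\begin{proposition}\label{p:key}
Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $\tau>0$. There are a closed nilmanifold $Z$, a number $\Lambda\ge1/\tau$ and a Riemannian metric on $P=Z\times G$, invariant under left multiplication by $G$, such that
\[
|\sec_P|\le\tau,\qquad \diam P\le\tau,\qquad |\xi_P|\equiv\Lambda|\xi|\quad\text{for all }\xi\in\g .
\]
\end{proposition}

Each orbit is therefore intrinsically very large, while the whole manifold is very small.

\subsection{A nilpotent algebra with an almost multiplicative functional}

\begin{lemma}\label{l:alg}
Let $\delta=1/m$ with $m\ge2$ an integer. There are $k\in\N$, a Euclidean inner product on the algebra $A=z\R[z]/z^{k+1}\R[z]$, a linear map $D:A\to\operatorname{End}(A)$ and a linear functional $\chi:A\to\R$ such that, for all $f,g\in A$:
\begin{enumerate}
\item[(a)] $D_fg+D_gf=fg$ and $D_fD_g=D_{fg}$;
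\item[(b)] $\|D_f\|\le2|f|$ and $\|D_f-D_f^*\|\le2\sqrt\delta\,|f|$;
\item[(c)] $|\chi(f)|\le2|f|$ and $|\chi(fg)-\chi(f)\chi(g)|\le\delta|f||g|$;
\item[(d)] there is $u\in A$ with $\chi(u)=1$ and $|u|\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A norm on polynomials.}
Consider the open rectangle $\Omega=(-\delta,1+\delta)\times(-\delta,\delta)\subset\mathbb C$. Let $\Sigma$ be the ladder formed by the two horizontal sides of $\Omega$ and the rungs
\[
\{j\delta\}\times[-\delta,\delta],\qquad j=-1,0,\dots,m+1 .
\]
It contains $\partial\Omega$ and the points $0$ and $1$. It is invariant under conjugation and has length $4+10\delta\le9$. Every $z\in\Sigma$ is joined inside $\Sigma$ to $0$ by a simple path of length at most $3$, and to $\bar z$ by a simple path of length at most $3\delta$.

On $z\R[z]$ put
\[
\langle f,g\rangle=\int_\Sigma f'\,\overline{g'}\,ds,\qquad \|f\|=\langle f,f\rangle^{1/2}.
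\]
The integral is real, by the symmetry of $\Sigma$. We have $f(0)=0$ and $2i\operatorname{Im}f(z)=f(z)-f(\bar z)$. Integrating $f'$ along the two paths and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:sup}
\sup_\Sigma|f|\le2\|f\|,\qquad \sup_\Sigma|\operatorname{Im}f|\le\sqrt\delta\,\|f\| .
\end{equation}
By the maximum principle, the first bound also holds on $\Omega$.

\emph{The operators.}
Define
\[
(\tilde D_fg)(z)=\int_0^zf(w)g'(w)\,dw .
\]
Then $\tilde D_fg+\tilde D_gf=fg$ and $\tilde D_f\tilde D_g=\tilde D_{fg}$. By \eqref{e:sup}, $\|\tilde D_fg\|\le2\|f\|\|g\|$ and
\[
|\langle\tilde D_fg,h\rangle-\langle g,\tilde D_fh\rangle|
=\Bigl|\int_\Sigma(f-\bar f)\,g'\,\overline{h'}\,ds\Bigr|
\le2\sqrt\delta\,\|f\|\|g\|\|h\| .
\]
Let $\mathcal H$ be the Hilbert completion of $z\R[z]$. The map $\tilde D$, the product and the multiplicative functional $\chi(f)=f(1)$ extend continuously to $\mathcal H$, with the same identities and bounds. In particular $\|fg\|\le4\|f\|\|g\|$ and $|\chi(f)|\le2\|f\|$.

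\emph{Truncation.}
Let $J$ be the closure of $z^{k+1}\R[z]$ in $\mathcal H$, and let $\mathsf P$ be the orthogonal projection onto $J^\perp$. The Taylor coefficients at $0$ are continuous functionals, by \eqref{e:sup} and Cauchy's estimates. Hence
\[
\mathcal H=\operatorname{span}(z,\dots,z^k)\oplus J .
\]
Moreover, $\tilde D_fg\in J$ whenever $f\in J$ or $g\in J$. So $J$ is an ideal, and $\mathsf P$ identifies $A=\mathcal H/J$ with $J^\perp$, endowed with the product $(f,g)\mapsto\mathsf P(fg)$.

Give $A$ the inner product of $J^\perp$, and set $D_f=\mathsf P\tilde D_f|_{J^\perp}$ for $f\in J^\perp$. The identities (a) pass to the quotient by $J$. The bounds (b) pass to the compression.

\emph{The functional.}
Let $\psi$ be a conformal map of $\Omega$ onto the unit disc with $\psi(0)=0$, and put $\rho=|\psi(1)|<1$. A polynomial $f\in z^{k+1}\R[z]$ is bounded by $2\|f\|$ on $\Omega$ and vanishes to order $k+1$ at $0$. The Schwarz lemma and continuity give
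\[
|\chi(f)|\le2\rho^{k+1}\|f\|\qquad(f\in J).
\]
Choose $k$ with $8\rho^{k+1}\le\delta$. For $f,g\in J^\perp$,
\[
|\chi(\mathsf P(fg))-\chi(f)\chi(g)|=|\chi((1-\mathsf P)(fg))|\le8\rho^{k+1}\|f\|\|g\| .
\]
So the restriction of $\chi$ to $J^\perp$ satisfies (c). Finally, $\|z\|\le3$ and $\chi(\mathsf Pz)\ge1-6\rho^{k+1}\ge\frac12$. Thus $u=\mathsf Pz/\chi(\mathsf Pz)$ satisfies (d).
\end{proof}

\subsection{Proof of Proposition~\ref{p:key}}

Take $\delta,A,D,\chi,u$ from Lemma~\ref{l:alg}. Below, $C$ denotes constants that depend only on $G$ and its metric. They do not depend on $\delta$ or $k$.

\paragraph{The Lie algebra.}
Let $\n=A\otimes\g$, with the tensor product inner product and the bracket
\[
[f\otimes x,g\otimes y]=fg\otimes[x,y].
\]
This Lie algebra is nilpotent. Define linear maps $\phi:\n\to\g$ and $\mathsf D:\n\to\operatorname{End}(\n)$ by
\[
\phi(f\otimes x)=\chi(f)\,x,\qquad \mathsf D_{f\otimes x}=D_f\otimes\ad_x .
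\]
For $X,Y\in\n$, put $F(X,Y)=[\phi X,\phi Y]-\phi[X,Y]$. Lemma~\ref{l:alg}(a) gives
\begin{equation}\label{e:exact}
\mathsf D_XY-\mathsf D_YX=[X,Y],\qquad [\mathsf D_X,\mathsf D_Y]=\mathsf D_{[X,Y]} .
\end{equation}
Expand $X=\sum_if_i\otimes e_i$ in an orthonormal basis $(e_i)$ of $\g$. Each $\ad_{e_i}$ is skew-symmetric, so
\[
\mathsf D_X+\mathsf D_X^*=\sum_i(D_{f_i}-D_{f_i}^*)\otimes\ad_{e_i}.
\]
Therefore (b) and (c) give
\begin{equation}\label{e:approx}
\|\mathsf D_X\|+|\phi X|\le C|X|,\qquad
\|\mathsf D_X+\mathsf D_X^*\|\le C\sqrt\delta\,|X|,\qquad
|F(X,Y)|\le C\delta|X||Y| .
\end{equation}

Let $N$ be the simply connected Lie group with Lie algebra $\n$. On the direct product $H=N\times G$, with Lie algebra $\h=\n\oplus\g$, consider the left-invariant metric
\[
|(X,\xi)|^2=|X|^2+\delta^{-1}|\xi-\phi X|^2 .
\]

\paragraph{Curvature.}
Write the element $(X,\xi)$ as $\{X,\zeta\}$, where $\zeta=\xi-\phi X$. For $U=\{X,\zeta\}$ and $V=\{Y,\eta\}$ we have $|U|^2=|X|^2+\delta^{-1}|\zeta|^2$ and
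\[
[U,V]=\bigl\{[X,Y],\ [\phi X,\eta]+[\zeta,\phi Y]+[\zeta,\eta]+F(X,Y)\bigr\}.
\]
Define
\[
L_UV=\bigl\{\mathsf D_XY,\ [\phi X,\eta]\bigr\}.
\]
The operator $L_U$ is block diagonal, and its second block is skew-symmetric. By \eqref{e:approx}, $\|L_U\|\le C|U|$ and $\|L_U+L_U^*\|\le C\sqrt\delta\,|U|$.

By \eqref{e:exact},
\[
L_UV-L_VU-[U,V]=\bigl\{0,\ -[\zeta,\eta]-F(X,Y)\bigr\}.
\]
Since $|\zeta|\le\sqrt\delta\,|U|$ and $|\eta|\le\sqrt\delta\,|V|$, this vector has length at most
\[
\delta^{-1/2}\cdot C\delta\,|U||V|=C\sqrt\delta\,|U||V| .
\]
Again by \eqref{e:exact}, the operator $[L_U,L_V]-L_{[U,V]}$ vanishes on the first block and equals $\ad_{F(X,Y)}$ on the second. Its norm is at most $C\delta|U||V|$. For small $\delta$, Lemma~\ref{l:conn} now yields
\begin{equation}\label{e:secH}
|\sec_H|\le C\sqrt\delta .
\end{equation}

\paragraph{The lattice.}
The Lie algebra of a compact group has a basis with rational structure constants. Tensoring it with $z,\dots,z^k$ gives such a basis for $\n$. By Malcev's criterion \cite[Theorem 2.12]{Rag72}, $N$ contains a cocompact lattice $\Gamma_1$.

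For $t>0$, the substitution $z\mapsto tz$ is an automorphism of $A$, and so induces an automorphism $\sigma_t$ of $N$. As $t\to0$, $\sigma_t$ shrinks every compact set to the identity. Hence, for small $t$, the lattice $\Gamma=\sigma_t(\Gamma_1)$ has the following property: $Z=\Gamma\backslash N$ has diameter at most $1$ in the left-invariant metric that $N\times\{e\}$ inherits from $H$.

Put $P=\Gamma\backslash H=Z\times G$. Left multiplication by $G$ commutes with $\Gamma$, so it acts on $P$ freely and isometrically. The value of $\xi_P$ at a point $(n,g)$ is the left translate of $(0,\Ad_{g^{-1}}\xi)$. Therefore
\begin{equation}\label{e:orbit}
|\xi_P|\equiv\delta^{-1/2}|\xi| .
\end{equation}

\paragraph{Diameter.}
Take two points $(z_0,g)$ and $(z_1,g')$ of $P$, and write $g'=g\exp\xi$ with $|\xi|\le\diam G$. Since $\chi(u)=1$, the vector $(u\otimes\xi,\xi)\in\h$ has length $|u||\xi|\le6\diam G$. Following its left-invariant field for unit time takes $(z_0,g)$ to a point of $Z\times\{g'\}$. This submanifold is isometric to $Z\times\{e\}$, so it has diameter at most $1$. Hence
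\[
\diam P\le c_0:=6\diam G+1 ,
\]
independently of $\delta$.

\paragraph{Rescaling.}
Multiply all lengths by $\tau/c_0$. The diameter is now at most $\tau$. By \eqref{e:secH} and \eqref{e:orbit},
\[
|\sec_P|\le\frac{Cc_0^2\sqrt\delta}{\tau^2},\qquad \Lambda=\frac{\tau}{c_0\sqrt\delta}.
\]
Taking $\delta$ small enough proves the proposition.\qed

\section{Collapse along compact groups}

\subsection{Proof of Theorem~\ref{t:A}}\label{ss:collapse}

Embed $K$ in a compact connected Lie group $G$, taking $G=K$ if $K$ is connected. Fix a bi-invariant metric on $G$. Choose $C_Q$ such that
\[
|\xi_Q|\le C_Q|\xi|,\qquad \|\nabla\xi_Q\|\le C_Q|\xi|
\]
for all $\xi$ in the Lie algebra of $K$.

Let $P$ be given by Proposition~\ref{p:key}, with $\tau$ to be chosen at the end. The diagonal action of $K$ on the Riemannian product $P\times Q$ is free and isometric. Set
\[
M=(P\times Q)/K,\qquad p([w,q])=Kq ,
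\]
and give $M$ the quotient metric. If $K=G$, then $[(z,g),q]\mapsto(z,g^{-1}q)$ is a diffeomorphism from $M$ onto $Z\times Q$.

\paragraph{Curvature.}
For orthonormal vectors $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, the sectional curvature of the product is
\[
\sec_P(X_1,Y_1)\,|X_1\wedge Y_1|^2+\sec_Q(X_2,Y_2)\,|X_2\wedge Y_2|^2 .
\]
Both weights lie in $[0,1]$. Since $a\le0\le b$, this number lies in $[a-\tau,b+\tau]$.

Every vertical vector is the value of a Killing field $W=(\xi_P,\xi_Q)$, and $|W|\ge\Lambda|\xi|$. The field $\xi_P$ has constant length, so \eqref{e:killing} gives $\|\nabla\xi_P\|\le\sqrt\tau\,\Lambda|\xi|$. Therefore
\[
\|\nabla W\|\le(\sqrt\tau\,\Lambda+C_Q)|\xi|\le(\sqrt\tau+C_Q\tau)|W| .
\]
For orthonormal horizontal fields $X,Y$ we have $\langle[X,Y],W\rangle=-2\langle\nabla_XW,Y\rangle$. Hence $|[X,Y]^{\rm vert}|\le2(\sqrt\tau+C_Q\tau)$, and \eqref{e:oneill} yields
\[
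a-\tau\le\sec_M\le b+\tau+3(\sqrt\tau+C_Q\tau)^2 .
\]

\paragraph{Distances.}
We have
\[
\sfd_M([w,q],[w',q'])^2=\min_{k\in K}\bigl(\sfd_P(w,kw')^2+\sfd_Q(q,kq')^2\bigr).
\]
Since $\diam P\le\tau$, this distance lies between $\sfd(Kq,Kq')$ and $\sfd(Kq,Kq')+\tau$.

\paragraph{Measures.}
The orbit of $(w,q)$ is a copy of $K$ with the left-invariant metric $\Lambda^2|\xi|^2+|\xi_Q(q)|^2$. The volumes of any two orbits therefore differ by a factor of at most
\[
\beta=(1+C_Q^2\tau^2)^{(\dim K)/2}.
\]
By the coarea formula, the push-forward of $\mm_P\otimes\mm_Q$ to $M$ has density between $\beta^{-1}$ and $\beta$ with respect to $\mm_M$. Its further push-forward under $p$ is $\mm_{Q/K}$. Hence
\[
\beta^{-1}\mm_{Q/K}\le p_\#\mm_M\le\beta\,\mm_{Q/K}.
\]
The constants $C_Q$ and $\dim K$ do not depend on $\tau$. So all three assertions hold once $\tau$ is small enough.\qed

\subsection{Proof of Corollary~\ref{c:B}}\label{ss:flat}

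\paragraph{Biquotients.}
We use a finite-dimensional version of the path space construction of \cite{TT95}; compare \cite{LPZ19,Zol17}. Let $Q=G^m$, with the metric tensor of each factor multiplied by $m$. Then $0\le\sec_Q\le C/m$, where $C$ depends only on $G$.

The product map $\mu(g_1,\dots,g_m)=g_1\cdots g_m$ preserves Haar measure. It is $1$-Lipschitz, by bi-invariance and the Cauchy--Schwarz inequality. It is also a submetry. Indeed, let $\xi\in\g$ and replace each $g_i$ by
\[
\exp\bigl(m^{-1}\Ad_{(g_1\cdots g_{i-1})^{-1}}\xi\bigr)\,g_i .
\]
This moves the point of $Q$ by at most $|\xi|$, and it multiplies the product on the left by $\exp\xi$.

The group $K_m=K\times G^{m-1}$ acts isometrically on $Q$ by
\[
(g_1,\dots,g_m)\longmapsto(k_1g_1h_1^{-1},\ h_1g_2h_2^{-1},\ \dots,\ h_{m-1}g_mk_2^{-1}).
\]
Its orbits are the $\mu$-preimages of the $K$-orbits in $G$. Thus $Q/K_m=G/\!\!/K$ as mm-spaces. Apply Theorem~\ref{t:A} with $a=0$, $b=C/m$ and $\e=1/m$, and let $m\to\infty$.

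\paragraph{Submetries from Hilbert space.}
Suppose that $M_j\to X$ and $\max|\sec_{M_j}|\to0$. Choose points $x_j\in M_j$ and a nonprincipal ultrafilter. The pointed ultralimit $\mathbb H$ of the Euclidean spaces $T_{x_j}M_j$ is a Hilbert space, and the ultralimit of the $M_j$ is $X$.

Fix a radius $R$. By the Rauch comparison theorem, the differential of $\exp_{x_j}$ changes lengths on the ball of radius $R$ by a factor $1+o(1)$, independently of the dimension. So the exponential maps induce a $1$-Lipschitz map $\pi:\mathbb H\to X$.

Let $v=(v_j)\in\mathbb H$ and $y=(y_j)\in X$. The diameters of the $M_j$ are bounded. Hence, for large $j$, a shortest geodesic from $\exp_{x_j}v_j$ to $y_j$ lifts to a path in $T_{x_j}M_j$ that starts at $v_j$ and is longer by at most a factor $1+o(1)$. The endpoints of these lifts define $v'\in\pi^{-1}(y)$ with $|v-v'|\le\sfd(\pi(v),y)$. Thus $\pi$ is a submetry.\qed

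\begin{remark}
For the sphere $S^2$, the dimensions of the approximating manifolds must diverge. Otherwise, along a subsequence, they would be infranilmanifolds \cite{Gro78,Ruh82} that fibre over $S^2$ with infranilmanifold fibres \cite{Fuk87,CFG92}. The homotopy sequence would then give $\pi_3(S^2)=0$.
\end{remark}

\section{One-sided curvature bounds}

\subsection{Proof of Theorem~\ref{t:C}}\label{ss:lower}

Fix a nonprincipal ultrafilter $\omega$ on $\N$. The ultraproduct $X_\omega$ consists of all sequences $x=(x_n)$ with $x_n\in X_n$. It carries the distance $\sfd_\omega(x,y)=\lim_\omega\sfd_n(x_n,y_n)\in[0,\infty]$, and points at distance zero are identified.

\paragraph{A countable family of observables.}
Consider sequences $f=(f_n)$ of functions $f_n:X_n\to\R$ with $\sup_n(\sup|f_n|+\Lip f_n)<\infty$. For such $f$, define $Tf$ by
\[
(Tf)_n(x)=\inf_{y\in X_n}\bigl(f_n(y)+\sfd_n(x,y)\bigr).
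\]
The functions $(Tf)_n$ are uniformly bounded and $1$-Lipschitz, and $Tf\le f$.

For all $N,R\in\N$ and each $\nu$ in a countable dense subset of $\cM(\cP;N,R)$, use (F1) to choose $1$-Lipschitz maps $\Phi_n:X_n\to[-R,R]^N$ whose laws converge to $\nu$. Let $\mathcal A$ be a countable family of sequences $f$ such that:
\begin{itemize}
\item $\mathcal A$ contains the constant $1$ and the components of all the chosen sequences $(\Phi_n)$;
\item $\mathcal A$ is closed under rational linear combinations, maxima, minima and $T$.
\end{itemize}
Let $\mathcal A_1$ consist of those $f\in\mathcal A$ for which every $f_n$ is $1$-Lipschitz.

\paragraph{The model.}
The maps $\pi_n(x)=(f_n(x))_{f\in\mathcal A}$ take values in a compact metrisable product of intervals. Define
\[
\pi(x)=\lim_\omega\pi_n(x_n),\qquad X=\pi(X_\omega),\qquad \mm=\lim_\omega(\pi_n)_\#\mm_n .
\]
We regard each $f\in\mathcal A$ as a coordinate function on $X$.

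A diagonal argument shows that $q\in X$ if and only if every neighbourhood of $q$ meets $\pi_n(X_n)$ for $\omega$-almost all $n$. Hence $X$ is compact in the product topology $\tau$. A point outside $X$ has an open neighbourhood that misses $\pi_n(X_n)$ for $\omega$-almost all $n$, so $\mm(X)=1$.

Put
\[
\sfd(q,q')=\sup_{f\in\mathcal A_1}|f(q)-f(q')| .
\]
Every element of $\mathcal A$ is a rational multiple of an element of $\mathcal A_1$. So $\sfd$ is an extended distance whose topology is finer than $\tau$. It is $\tau$-lower semicontinuous, and hence complete because $\tau$ is compact. Thus $X$ is an emm-space, and $\pi$ is $1$-Lipschitz.

\paragraph{The map $\pi$ is a submetry.}
Let $x\in X_\omega$ and $q\in X$, and put $r=\sfd(\pi(x),q)$. We may assume that $r<\infty$. Let $U$ be a neighbourhood of $q$ in the product of intervals.

There is $h\in\mathcal A$ with $h\ge0$ and $h(q)=0$, such that $h_n(y)\ge r+1$ whenever $\pi_n(y)\notin U$. Indeed, one can take $h=\lambda\max_i(|f^i-c_i|-s)_+$ for finitely many $f^i\in\mathcal A$ and suitable rational numbers $c_i,s,\lambda$. Since $Th\in\mathcal A_1$ and $Th\le h$,
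\[
Th(\pi(x))\le Th(q)+r\le r .
\]
So, for each $0<\e<1$ and $\omega$-almost all $n$, there is $y_n\in X_n$ with
\[
h_n(y_n)+\sfd_n(x_n,y_n)<r+\e .
\]
This forces $\pi_n(y_n)\in U$ and $\sfd_n(x_n,y_n)<r+\e$. Now let $U$ shrink to $q$ and $\e$ to $0$. A diagonal argument gives $y\in X_\omega$ with $\pi(y)=q$ and $\sfd_\omega(x,y)\le r$.

\paragraph{The pyramid of $X$.}
Each chosen measure $\nu$ is the law under $\mm$ of an $N$-tuple of elements of $\mathcal A_1$. By (F2), $\cP\subset\overline{\cP_X}^{\,\square}$.

For the converse, by (F2) it suffices to take a measurable map $\Phi:X\to[-R,R]^N$ that is $1$-Lipschitz on a set of full measure, and to show that its law lies in $\cM(\cP;N,R)$. By Lusin's theorem, $\Phi$ is continuous and $1$-Lipschitz on a compact set $E$ of measure arbitrarily close to $1$.

The family $\mathcal A_1$ is a lattice of continuous functions. It is closed under adding rational constants and under multiplication by rationals in $[-1,1]$. By the definition of $\sfd$, it approximates each component of $\Phi$ at any two points of $E$. The lattice version of the Stone--Weierstrass theorem then gives uniform approximation on $E$.

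After truncation, $\Phi$ is therefore a limit in measure of maps $(f^1,\dots,f^N)$ with $f^i\in\mathcal A_1$ and $|f^i|\le R$. The law of such a map is the $\omega$-limit of the laws of $(f^1_n,\dots,f^N_n)$, so it lies in $\cM(\cP;N,R)$ by (F1). This set is closed, so it also contains the law of $\Phi$.

\paragraph{Curvature.}
Suppose that the $X_n$ are Alexandrov spaces of curvature $\ge\kappa$. Each finite-distance component of $X_\omega$ is a pointed ultralimit of the $X_n$. It is therefore a complete geodesic space of curvature $\ge\kappa$ \cite[Chapter 8]{AKP24}.

Each finite-distance component of $X$ is complete, and is the image of such a component under a submetry. Any two of its points lift to points at the same distance, and a geodesic between the lifts projects to a geodesic. Submetries preserve lower curvature bounds \cite[Chapter 8]{AKP24}, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{t:D}}\label{ss:upper}

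We write $W_2$ for the quadratic Wasserstein distance.

\begin{lemma}\label{l:wass}
Let $Y$ be a complete separable metric space, and let $(\mu_x)_{x\in F}$ be finitely many distinct, finitely supported probability measures on $Y$. Put $\varrho(x,x')=W_2(\mu_x,\mu_{x'})$, and let $\lambda$ be a probability measure on $F$. Equip $Y^n$ with
\[
\sfd_n(y,y')^2=\frac1n\sum_{i=1}^n\sfd_Y(y_i,y_i')^2,\qquad
\mm_n=\sum_{x\in F}\lambda(x)\,\mu_x^{\otimes n}.
\]
Then $Y^n$ converges to $(F,\varrho,\lambda)$ in the observable distance.
\end{lemma}

\begin{proof}
Couple $\mm_n$ with $\lambda$ by first drawing $x$ from $\lambda$ and then $y$ from $\mu_x^{\otimes n}$. It suffices to show that, under this coupling, every $1$-Lipschitz function on either space is close in probability to one on the other, uniformly as $n\to\infty$.

The function $w_{x'}(y)=W_2(\frac1n\sum_i\delta_{y_i},\mu_{x'})$ is $1$-Lipschitz on $Y^n$. By the law of large numbers, it converges to $\varrho(x,x')$ in $\mu_x^{\otimes n}$-probability. If $v$ is $1$-Lipschitz on $F$, then $\min_{x'}(v(x')+w_{x'})$ is $1$-Lipschitz on $Y^n$. It differs from $v(x)$ by at most $\max_{x'}|w_{x'}-\varrho(x,x')|$. This proves one direction.

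Conversely, let $f$ be $1$-Lipschitz on $Y^n$, and put $v(x)=\int f\,d\mu_x^{\otimes n}$. Powers of optimal couplings show that $v$ is $1$-Lipschitz on $F$. Let $\Delta$ bound the diameters of the supports of the $\mu_x$. On the support of $\mu_x^{\otimes n}$ we have $\sfd_n\le\Delta\sqrt{\sfd_{\rm H}}$, where $\sfd_{\rm H}$ is the normalised Hamming distance.

By concentration of product measures for $\sfd_{\rm H}$ \cite[Chapter 1]{Led01}, the difference between $f$ and its median tends to $0$ in $\mu_x^{\otimes n}$-probability, uniformly in $f$. The oscillation of $f$ on the support is at most $\Delta$, so the same holds with the mean $v(x)$ in place of the median.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
By (F3), it suffices to approximate a finite mm-space $(F,\sfd,\lambda)$ with at least two points. Let $\Theta$ be the complete graph on $F$ in which the edge $xx'$ has length $\sfd(x,x')$.

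Fix $R>0$. Free groups are residually finite, so $\Theta$ has a finite connected cover $\tilde\Theta$ with no cycle shorter than $2\pi R$. After dividing its distances by $R$, the graph $\tilde\Theta$ is $\mathrm{CAT}(1)$. The Euclidean cone $Y$ over it is then a complete separable $\mathrm{CAT}(0)$ space \cite[Theorem II.3.14]{BH99}.

Place $\tilde\Theta$ in $Y$ at distance $R$ from the apex. Two points at distance $t$ in $\tilde\Theta$ are then at distance
\[
s_R(t)=2R\sin\Bigl(\frac{\min(t,\pi R)}{2R}\Bigr)
\]
in $Y$. Let $\mu_x$ be the uniform measure on the fibre over $x\in F$.

Points of the fibres over $x$ and $x'$ are at distance at least $\sfd(x,x')$ in $\tilde\Theta$. The lifts of the edge $xx'$ match the two fibres at exactly this distance. Therefore
\[
W_2(\mu_x,\mu_{x'})=s_R(\sfd(x,x')),
\]
and this tends to $\sfd(x,x')$ as $R\to\infty$.

The spaces $(Y^n,\sfd_n)$ are $\mathrm{CAT}(0)$. By Lemma~\ref{l:wass}, letting first $n\to\infty$ and then $R\to\infty$ approximates $(F,\sfd,\lambda)$. Finally, mixing each measure with a small multiple of a fully supported one changes the space arbitrarily little in the box distance.
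\end{proof}

\end{document}
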